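# Existence and Thermal Stability of the Pair-Supersolid Phase of Two-Species Lattice Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two species of lattice bosons, with on-site inter-species attraction and nearest-neighbor intra-species repulsion, form a pair supersolid in an open region of parameters at large filling. The Hamiltonian has no pair-hopping term. In every dimension $d\ge2$ the ground state has checkerboard order and a condensate of pairs, while single-particle and counterflow correlations decay exponentially. Pair coherence is lost at a temperature at most of order $t^4/(UV^2)$, and for $d\ge3$ this order is exact. The checkerboard survives to far higher temperatures.

---

A supersolid is a crystal that also carries off-diagonal long-range order (ODLRO). In a mixture of two mutually attracting species of bosons, the ODLRO may belong to inter-species pairs while neither species condenses by itself [1]. A crystal with this kind of order is a pair supersolid (PSS) [2]. Establishing it requires three properties of one state: density order, pair ODLRO, and the absence of single-particle ODLRO.

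We study the standard model for this phase on a $d$-dimensional torus with $N=L^d$ sites:

$$
\begin{aligned}
H={}&-t\sum_{\langle xy\rangle}\big(a_x^\dagger a_y+b_x^\dagger b_y+\text{h.c.}\big)+V\sum_{\langle xy\rangle\sigma}n_x^\sigma n_y^\sigma\\
&+\frac U2\sum_{x\sigma}n_x^\sigma(n_x^\sigma-1)+W\sum_x n_x^an_x^b-\mu\sum_{x\sigma}n_x^\sigma .
\end{aligned}\tag{1}
$$

Here $\sigma=a,b$, and the occupations are not truncated. Trefzger, Menotti and Lewenstein [2] predicted the PSS by a Gutzwiller approximation. Chung, Fang and Chen [3] found it in Monte Carlo simulations of Eq. (1) for $d=2$, $W=-0.95U$ and $V=0.025U$. At $\mu=-0.435U$ they observed that heating removes the pair coherence before the solid order. Later numerical work found the PSS in hard-core dipolar bilayers [4] and in models with explicit pair hopping [5].

On the rigorous side, quantum Pirogov–Sinai theory gives incompressible crystals [6], and reflection positivity gives condensation of half-filled hard-core bosons [7]. Condensation was also recently proved for the dilute hard-sphere gas [8]. We know of no proof of a PSS. The crystal must be controlled without a gap, and the pairs must condense although single-particle hopping is weak.

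We first state our results. Set $U=1$ and define

$$
S_\sigma=\frac1N\sum_{x,y}(-1)^{x+y}\langle n_x^\sigma n_y^\sigma\rangle,\qquad P(x,y)=\langle a_x^\dagger b_x^\dagger b_ya_y\rangle ,
$$

where $(-1)^x$ is the sublattice sign. Averages are grand canonical at $T=1/\beta$, and $T=0$ means $\beta\to\infty$ at fixed $L$. Distances are in the maximum norm.

**Theorem.** *Fix $d\ge2$, $-\frac12<\mu<0$ and $0<\kappa<2d$. Let $u=1+W=\kappa V$ and $\rho=(\mu+\frac12)/u$. There are constants $c_*,C_*>0$ such that, if $0<V\le c_*$ and*

$$
C_*V^{3/4}\le t\le c_*\sqrt{V/|\ln V|},\qquad 0\le T\le \frac{c_*}{V|\ln V|},\tag{2}
$$

*then the following hold for all even $L\ge10$ and all $x\ne y$.*

*(i) There is checkerboard order: $S_\sigma/N\ge\rho^2/8$.*

*(ii) The correlations $\langle a_x^\dagger a_y\rangle$, $\langle b_x^\dagger b_y\rangle$ and $\langle a_x^\dagger b_xb_y^\dagger a_y\rangle$ are at most $C_*\rho^2e^{-|x-y|/2}$.*

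*(iii) If $T=0$, or if $d\ge3$ and $T\le c_*t^4/V^2$, then $P(x,y)\ge\rho^2/4$ whenever $x-y\in(2\mathbb Z)^d$.*

*(iv) If $T\ge C_*t^4/V^2$, then $P(x,y)\le C_*\rho^2e^{-|x-y|/2}$.*

All these correlations are nonnegative, so (iii) gives a macroscopic pair condensate. The window (2) is nonempty for small $V$. The constants are locally uniform in $\mu$ and $\kappa$, so the PSS occupies an open region. The values $\mu=-0.435$ and $\kappa=2$ of Ref. [3] are allowed, but $V$ must be sufficiently small.

We now give the proof. Put

$$
\varepsilon=t\sqrt\rho,\qquad \Theta=1+T\ln\rho .\tag{3}
$$

The hypotheses allow us to make $1/\rho$, $\varepsilon^2\ln\rho$, $1/(\rho\varepsilon^4)$ and $\Theta/\rho$ as small as needed. Physically, one sublattice holds about $\rho$ pairs per site. A boson leaves such a site with amplitude $\varepsilon$, and a pair reaches the next one with amplitude of order $\varepsilon^4$.

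Constants $c,C>0$ depend only on $d,\mu,\kappa$ and may change from line to line. Auxiliary constants $\delta,q,\tau_0,M$ are fixed in this order, and $c_*,C_*$ last. No generic constant depends on $M$.

Let $s_x=n_x^a-n_x^b$. Up to an additive constant, $H=\sum_f(h_f-K_f)$, where $f$ runs over bonds, $-K_f$ is the hopping term, and

$$
h_{xy}=\sum_\sigma\Big[\frac u{4d}(n_x^\sigma+n_y^\sigma-\rho)^2+\Big(V-\frac u{2d}\Big)n_x^\sigma n_y^\sigma\Big]+\frac{1-u}{4d}(s_x^2+s_y^2).\tag{4}
$$

Every term is nonnegative. Fix $\delta\le1/10$ with $2d(1-\delta)>\kappa$. A site is *full* if both occupations are within $\delta\rho$ of $\rho$, and *sparse* if both are at most $\delta\rho$. A bond joining a full site to a sparse one is *regular*. Any other bond is a *defect*. Equation (4) has three consequences.

(a) A defect has $h_f\ge c\rho$. This remains true if $\delta$ is replaced by $\delta/20$.

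(b) If $y$ is full, emptying $x$ does not increase $h_{xy}$, and removing a pair from $x$ lowers it by at least $c$. Indeed, the square bracket depends on $n_x^\sigma$ through $\frac u{4d}(n_x^\sigma)^2+n_x^\sigma(Vn_y^\sigma-u\rho/2d)$.

(c) If $s_x\ne0$, removing a boson of the majority species from $x$ lowers $h_{xy}$ by at least $(1-2u\rho)/4d=|\mu|/2d$, whatever the state of $y$.

Also $(n_x^\sigma+1)(n_y^\sigma+1)\le C\rho(1+h_{xy})$. A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums, so

$$
K_f\le C_0\varepsilon(1+h_f)^{1/2}\le C_0\varepsilon(1+h_f).\tag{5}
$$

Our first goal is a stability bound for the crystal. With $Z=\operatorname{Tr}e^{-\beta H}$, we claim that for every set $F$ of bonds and $0\le\alpha\le1$,

$$
\operatorname{Tr}\exp\Big[-\beta\Big(H-\frac\alpha2\sum_{f\in F}h_f\Big)\Big]\le Z\,e^{C\alpha\beta\Theta|F|}.\tag{6}
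$$

Let $A\ge0$ be the smallest number for which the left side at $\alpha=1$ is at most $Ze^{\beta A|F|}$ for all $F$. By convexity it is at most $Ze^{\alpha\beta A|F|}$ for general $\alpha$. We must show that $A\le C\Theta$.

Fix $F\neq\emptyset$. For a set $D$ of sites, let

$$
H_D=H-\frac12\sum_{f\in F}h_f+\sum_{f\cap D\ne\emptyset}\big[K_f-C_0\varepsilon(1+h_f)\big].
$$

This operator conserves, or *freezes*, the occupations in $D$. By Eq. (5), enlarging $D$ lowers $H_D$ within each sector of frozen values. In bounding the trace, we may therefore choose the next sites to freeze according to the values already frozen.

Write $X^r$ for the sites within distance $r$ of $X$. Start with $X$ equal to the endpoints of $F$, and freeze $D=X^4$. Add to $X$ the endpoints of all defects inside $D$, and repeat until nothing changes. The first time that $|D|\ge L$, also add the $d$ coordinate axes to $X$.

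The trace at $\alpha=1$ is at most the sum of $\operatorname{Tr}e^{-\beta H_D}$ over the final sectors. If the final $D$ contains $m$ defects, they all lie inside $X$, and $|D|\le C(|F|+m)$. The procedure reads only the *type* of each site: full, sparse or neither. Hence it has at most $3^{C(|F|+m)}$ outcomes with given $m$, where an outcome consists of $X$ and the types in $D$.

For each outcome we repair the crystal by a Dobrushin shift [9]. Call a bond inside $D$ a *wall* if both or neither of its ends are full. Walls are defects, so they lie inside $X$. Every loop in $D$ has even length and therefore contains an even number of walls. Every plaquette either lies in $D$ or contains no wall. In each direction, some straight loop around the torus lies in $D$ or avoids $D$. These loops and the plaquettes generate all cycles. Thus there is a function $\chi(x)\in\{0,1\}$ that changes exactly across walls.

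Let $\pi(x)=x+\chi(x)\hat e$, with $\hat e$ a fixed unit lattice vector. Outside $X$ we have $\chi(\pi(x))=\chi(x)$, so $\pi$ is injective there. For $x\notin X^1$, it maps the neighbors of $x$ onto those of $\pi(x)$.

Let $R$ consist of $X^2$ and its sparse nearest neighbors. A bond leaving $R$ lies in $D$ and is regular. Its outer end is full, since otherwise its inner end would be a full site of $X^2$ and the outer end would belong to $R$.

Move all sites outside $R$, with their states, by $\pi$. The uncovered set $R'$ has $|R|$ sites. It lies in $D$, because each $z\notin D$ is the image of $z-\chi(z)\hat e\notin R$. Put $\lfloor\rho\rfloor$ pairs at $z\in R'$ if exactly one of the statements "$z$ was full" and "$\chi(z)=1$" holds. Otherwise leave $z$ empty.

By the definition of $\chi$, each bond inside $R'$ now has exactly one occupied end, so its energy is at most $C$. Each bond leaving $R$ has been moved and has had its sparse end emptied, which costs nothing by (b). The bonds outside $R$ have only been moved. Identifying the old and new sectors through $\pi$, we obtain

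$$
H_D\ge H'+\frac14\sum_{f\subset R}h_f-C|D|,\qquad H'=H+\sum_{f\cap D'\ne\emptyset}(K_f-C_0\varepsilon h_f),\tag{7}
$$

where $D'=R'\cup\pi(D\setminus R)$.

Now sum over the frozen values for a fixed outcome. Distinct values on $D\setminus R$ give distinct sectors of $H'$. Restoring the hopping in $H'$ only adds nonnegative terms to the worldline expansion, so these sectors contribute at most $Ze^{C\beta\varepsilon A|D|}$.

For the values on $R$, half of the middle term in Eq. (7) gives a factor $e^{-c\beta\rho m}$. The other half bounds the sum by $(C\rho)^{2|R|}$. This uses $T\le\rho$, the bound $h_{xy}\ge c\sum_\sigma(n_x^\sigma-\rho)_+^2/\rho$, and the fact that each site of $R$ has a neighbor in $R$. For a maximizing $F$ we conclude that

$$
e^{\beta A|F|}\le\sum_{m\ge0}\exp\beta\big[C(|F|+m)(\Theta+\varepsilon A)-c\rho m\big].
$$

If $\varepsilon A\le\Theta$, the series converges geometrically and gives $A\le C\Theta$, hence $\varepsilon A\le\Theta/2$. At fixed $L$ and $\beta$, the quantity $\varepsilon A$ is continuous in $t$ and vanishes at $t=0$. Since we have not used the lower bound on $t$, it never exceeds $\Theta/2$. This proves Eq. (6).

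Next we pass to the continuous-time worldline expansion [10]. A configuration $\omega$ consists of occupation histories on the time circle of length $\beta$, with finitely many single-boson jumps called *kinks*. Its weight is

$$
w(\omega)=e^{-\int\sum_fh_f}\prod_{\text{kinks}}t\sqrt{nn'} ,
$$

where $n$ is the departure occupation before the jump and $n'$ is the arrival occupation after it. Kink times are integrated with Lebesgue measure.

An off-diagonal operator adds jumps at $x$ and $y$ at time zero, called *sources*. We give sources amplitude one, which replaces the operator by a shift of norm one. Write $\mathbb E$ for integration against $w/Z$, with prescribed sources or with none. Without sources this is a probability, denoted $\mathbb P$.

Divide the circle into open *slots* of length $\tau$. For a constant $\tau_0\ge1$, take $\tau=\beta$ if $\beta<\tau_0$, and $\tau=\beta/\lfloor\beta/\tau_0\rfloor$ otherwise. Then $\tau\Theta\ge1$, and $\zeta=\tau\varepsilon\sqrt\Theta$ is small. A *cell* is a site $z$ during one slot. We assign it to the first of these classes that applies:

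- *stirred*, if a kink touches $z$ or a nearest neighbor of $z$;
- *defective*, if a bond at $z$ is a defect;
- *reducible*, if $s_z\ne0$, or if $z$ is sparse but not empty;
- *quiet*, otherwise.

Cells that are not quiet are *active*. For a set $\mathcal S$ of bond–slot pairs, let $\mathcal E$ be the time integral of $h_f$ over $\mathcal S$, and let $\mathcal N$ be the number of kinks in $\mathcal S$. For any set $\mathcal R$ of cells,

$$
\mathbb E\big[\mathbf 1\{\mathcal R\text{ all reducible}\}\;e^{\mathcal E/(4\tau\Theta)}\,\zeta^{-\mathcal N}\big]\le e^{C|\mathcal S|}\,(3e^{-c\tau})^{|\mathcal R|},\tag{8}
$$

with constants independent of $\tau_0$.

To prove this, note that the exponential factors replace $H$ in slot $k$ by

$$
H_k=H-\sum_{f\in\mathcal S_k}\Big[\frac{h_f}{4\tau\Theta}+(\zeta^{-1}-1)K_f\Big]\ge H-\sum_{f\in\mathcal S_k}\Big[\frac{h_f}{2\tau\Theta}+\frac C\tau\Big],
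$$

where we used Eq. (5). Thus $\operatorname{Tr}e^{-\beta H_k}\le Ze^{C\beta|\mathcal S_k|/\tau}$ by Eq. (6).

The indicator freezes the sites of $\mathcal R_k$ and their neighbors, and restricts their values. Remove a pair from each site of $\mathcal R_k$ with $s=0$, and then a majority boson from each of the others. This map is at most $3^{|\mathcal R_k|}$-to-one. By (b) and (c), it lowers the energy by at least $c|\mathcal R_k|$. The restricted trace therefore gains a factor $(3e^{-c\beta})^{|\mathcal R_k|}$. Hölder's inequality for traces, with exponent $\beta/\tau$ for each slot, gives Eq. (8).

It follows that active cells are rare. Given $q>0$, we can fix $\tau_0$ so that, for $\beta\ge\tau_0$, every set $\mathcal K$ of cells satisfies

$$
\mathbb E\big[\mathbf 1\{\mathcal K\text{ all active and touched by at least }r\text{ kinks}\}\big]\le q^{|\mathcal K|}(C\zeta)^r.\tag{9}
$$

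Indeed, fix which cells are stirred, defective and reducible, with numbers $k_1,k_2,k_3$. Let $\mathcal S$ consist of the bond–slot pairs touching these cells or their spatial neighbors. One kink stirs at most $4d$ cells, so Eq. (8) gives the bound

$$
e^{C|\mathcal K|}\,\zeta^{\max(r,\,k_1/4d)}\,e^{-c\rho k_2/\Theta}\,(3e^{-c\tau_0})^{k_3}.
$$

Take $\tau_0$ large, then $\zeta$ and $\Theta/\rho$ small, and sum over the $3^{|\mathcal K|}$ assignments. We fix $q$ small enough, depending only on $d$, for the counting arguments below.

Equation (8) also controls the occupations. Let $\mathcal S$ be the bonds at $x$ in the first slot. Since $n_x^\sigma\le C(\rho+h_{xy})$, the occupation at time zero is at most $C(\rho+\mathcal E/\tau)+\mathcal N$. Using $\Theta\le\rho$, we get

$$
\langle(n_x^\sigma)^4\rangle\le C\rho^4.\tag{10}
$$

We also need a way to route paths around rare obstacles. Let $B$ be a random subset of a torus of dimension $d$ or $d+1$, with sides at least $L/2$. Suppose that, for a small $p$,

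$$
\mathbb P(B\supset G)\le p^{|G|}\quad\text{for every set }G.\tag{11}
$$

An *$r$-component* of $B$ is a class of points linked by steps of length at most $r$. Let $\Gamma$ be a nearest-neighbor path from $v$ to $v'$ of length at most $C_1L$, where $C_1\ge1$. Let $B_\Gamma$ be the union of the 1-components meeting $\Gamma$. Call $B$ *thin* if each 1-component $G$ satisfies $4C_1|G|<\operatorname{dist}(G,\{v,v'\})$. Subsets of thin sets are thin. Counting connected sets shows that $B$ is thin with probability at least $1-Cp$.

If $B$ is thin, each component meeting $\Gamma$ has fewer than $L/4$ points. Its lifts to the infinite lattice are finite and enclose no lift of $v$ or $v'$. Kesten's theorem [11] states that the points at distance one from such a component, lying in the infinite nearest-neighbor component of its complement, form a nearest-neighbor-connected set. These points are not in $B$. So we can bypass each component from the first entrance of $\Gamma$ to its last exit.

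There is therefore a self-avoiding path from $v$ to $v'$ that avoids $B_\Gamma$ and uses only points of $\Gamma$ and points at distance one from $B_\Gamma$. The first such path in a fixed order is the *route*. It avoids $B$ and depends only on $\Gamma$ and $B_\Gamma$.

We can now prove the solid order (i). Suppose a bond is a defect at time zero. Either $\delta\rho/2$ or more kinks touch its ends in the first slot, or it has $h_f\ge c\rho$ throughout that slot. By Eq. (8), $k$ given bonds are all defects with probability at most $e^{(C-c\rho/\Theta)k}$. The set of endpoints of defects thus satisfies Eq. (11), with $p$ as small as we wish.

Put $m_x=(-1)^x(n_x^\sigma-n_{x+\hat e}^\sigma)$. With probability at least $1-Cp$, a path avoiding all these endpoints joins $x$ to $y$. In that case $m_xm_y\ge(1-2\delta)^2\rho^2$. By Eq. (10), the remaining configurations contribute at most $C\rho^2\sqrt p$ in absolute value. Hence $\langle m_xm_y\rangle\ge\rho^2/2$. Since $\sum_xm_x=2\sum_x(-1)^xn_x^\sigma$, statement (i) follows.

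Next we show that single bosons do not condense. Each off-diagonal correlation in the theorem has the form $\sum_n\lambda(n)\varrho(n,n')$. Here $\varrho$ is the Gibbs density matrix, $n'$ is the shifted configuration, and the amplitude $\lambda$ grows at most quadratically in the occupations at $x$ and $y$. We have $0\le2\varrho(n,n')\le\varrho(n,n)+\varrho(n',n')$. The Cauchy–Schwarz inequality and Eq. (10) therefore bound the correlation by

$$
C\rho^2\,\mathbb E[1]^{1/2},\tag{12}
$$

with the corresponding sources. It suffices to show that $\mathbb E[1]\le Ce^{-|x-y|}$.

If $\beta<\tau_0$, there is only one slot. Particle conservation forces the bonds carrying kinks to connect $x$ to $y$. By Eq. (8), a given self-avoiding path of $k$ such bonds has weight at most $(C\zeta)^k$. Summing over paths proves both (ii) and (iv) in this case.

If $\beta\ge\tau_0$, add to the active cells the at most four cells just before and after the sources. Split this set into *clusters*, connected by nearest-neighbor steps in space or time. A *run* is a maximal sequence of consecutive cells of a cluster at one site. Each run either covers the time circle or is bounded by quiet cells, so the net change of $s$ along it is zero.

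Both ends of a kink lie in one cluster, so the kinks of a cluster conserve its total $s$. Each source in (ii) changes $s$. The two sources must therefore lie in the same cluster, which has at least $|x-y|$ cells. By Eq. (9), $\mathbb E[1]\le\sum_{k\ge|x-y|}C^kq^{k-4}\le Ce^{-|x-y|}$. This proves (ii).

We turn to the pair condensate (iii). We will insert a pair worldline along a random route and bound the second moment of the resulting density. This strategy, including the detours, follows the hard-sphere proof [8], which builds on unpredictable paths [12] and path averaging [13]. Here the required cancellation comes from comparing the inserted worldline with one of opposite orientation.

Under the hypotheses of (iii), $\beta\ge\tau_0$ and $\Theta\le2$. Translate so that $x,y\in(2\mathbb Z)^d$, and call the sites of this sublattice *anchors*. Group the slots into *layers* of

$$
\ell=4d\,\lceil M/\varepsilon^4\rceil
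$$

slots, with $M$ large. Note that $\ell/\rho$ is small. A *block* is an anchor during one layer.

For $d\ge3$ we use only the first layer, which exists by the bound on $T$. For $d=2$ we use all layers, and let $\beta\to\infty$ through multiples of $\ell\tau_0$. In both cases the blocks form a torus of dimension at least three. Let $Q_x,Q_y$ be the blocks of $x,y$ in the first layer.

The *box* of a block $Q$ consists of the sites within distance two of its anchor, during its layer. Its *score* $\nu_Q$ is the largest of the following four numbers, capped at 5:

1. $10/(\delta\rho)$ times the maximal deviation of the occupations in the box from the closer of the two checkerboards with values $\rho$ and $0$;
2. $1/\ell$ times the number of kinks touching the box;
3. $100d/\ell$ times the number of active cells in the layer within distance one of the anchor;
4. $1/(C_2M)$ times the number of slots in which at least four kinks touch the box.

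Let $B_j=\{Q:\nu_Q>j\}$. We claim that $B_1$ satisfies Eq. (11), with $p\to0$ as $M\to\infty$. From any set of blocks in $B_1$ we can select a fixed fraction that are well separated and fail for the same reason. Equations (8) and (9) then give the following factors per block.

- If the second number exceeds one, the factor is $(C\zeta)^\ell$.
- If the first exceeds one but the second does not, the box contains a $\delta/20$-defect at all times, since $\ell\le\delta\rho/20$. The factor is $e^{(C-c\rho)\ell}$.
- If the third exceeds one, the factor is $2^{3^d\ell}q^{\ell/100d}$.
- If the fourth exceeds one, the factor is $\binom\ell k(C\zeta^4)^k\le(CM/k)^k$, with $k=\lceil C_2M\rceil$.

For a large fixed $C_2$, all four factors are at most $2^{-M}$. This proves the claim.

We next construct a random path $\Gamma$ from $Q_x$ to $Q_y$, by a variant of the multiscale constructions in [12]. Two independent copies will satisfy

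$$
\mathsf E\exp\Big(\theta\sum_{Q\in\Gamma,\,Q'\in\Gamma'}e^{-|Q-Q'|}\Big)\le\frac1{1-C\theta}\tag{13}
$$

for small $\theta$, uniformly in $x,y,L$. Here $\mathsf E$ averages over the paths.

Choose axes so that the shortest displacement $\Delta$ from $Q_x$ to $Q_y$ has largest component $\Delta_1=n\ge1$. For each interval $I=[i2^k,(i+2)2^k]\subset[0,n]$, with integers $i,k\ge0$, take an independent vector $v_I$ uniform in $[-1,1]^2$ in directions 2 and 3. Set

$$
\Gamma_j=Q_x+\Big\lfloor\frac jn\Delta+\sum_I|I|^{-1/4}\operatorname{dist}(j,I^c)\,v_I\Big\rfloor,\qquad 0\le j\le n .
$$

Consecutive points are a bounded distance apart, and we join them by shortest paths.

Let $\mathcal F_j$ be generated by the $v_I$ whose intervals start before $j$. It determines $\Gamma_0,\dots,\Gamma_j$. If $r=\min(j'-j,n-j')\ge2$, some $I\subset[j,n]$ has $|I|>r/2$ and $\operatorname{dist}(j',I^c)\ge|I|/4$. Varying this $v_I$ shows that, given $\mathcal F_j$, each value of $\Gamma_{j'}$ has probability at most $Cr^{-3/2}$.

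For fixed $\Gamma'$, the function $\phi(Q)=\sum_{Q'\in\Gamma'}e^{-|Q-Q'|}$ has a bounded sum on each hyperplane normal to direction 1. Hence $\mathsf E[\sum_{j'\ge j}\phi(\Gamma_{j'})\mid\mathcal F_j]\le C$. Ordering the indices and conditioning successively, as in Khas'minskii's lemma, bounds the $k$th moment of $\sum_j\phi(\Gamma_j)$ by $k!\,C^k$. This gives Eq. (13).

For a set $B$ of blocks, let $Y$ be the total size of its 2-components that come within distance two of both $\Gamma$ and $\Gamma'$. Define

$$
\Psi(B)=\mathsf E\exp\big(\theta|\Gamma\cap\Gamma'|+C_3Y\big),\qquad C_3=\ln4+3^{d+1},\tag{14}
$$

where $\theta$ is a small number specified below. This function increases with $B$. By Eq. (11), the average of $e^{C_3Y}$ for $B=B_1$ is at most

$$
\exp\sum_G(pe^{C_3})^{|G|}\le\exp\Big(Cp\sum_{Q\in\Gamma,\,Q'\in\Gamma'}e^{-|Q-Q'|}\Big).
$$

Here $G$ runs over 2-connected sets within distance two of both paths. By Eq. (13), the mean of $\Psi(B_1)$ is close to its minimum value 1.

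Let $\mathcal G$ be the event that $B_1$ is thin, $\Psi(B_1)\le2$, and $x$ is full at time zero. Defects are rare, so translation invariance gives the last condition probability close to $1/2$. Thus $\mathbb P(\mathcal G)\ge0.45$.

Given $\omega\in\mathcal G$, draw $\Gamma$ and let $\gamma$ be its route around $B_3(\omega)$. Adjacent blocks of $\gamma$ carry the same checkerboard, so all its anchors are full.

Color the spatial edges of the block torus with $4d$ colors, so that edges sharing a block have different colors. Reserve $\ell/4d$ slots of each layer for each color. An edge involves three sites, namely two anchors and their midpoint. Distinct edges of the same color in one layer involve neither equal nor neighboring sites. A slot reserved for an edge is *idle* if its three cells are quiet. By the third score condition, each spatial edge of $\gamma$ has at least $\ell/8d$ idle slots.

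For each spatial step of $\gamma$, choose an idle slot uniformly and insert a *hop* of four kinks. In a hop, one boson of each species moves to the midpoint and then to the next anchor. The four times are uniform in the slot, subject to this order for each species.

Join the hops along the anchors, starting at $(x,0)$ and ending at $(y,0)$. Add a boson where its line runs forward in time, and remove one where it runs backward. We call this modification a *worm* $\xi$. It changes each occupation by at most one, and changes $s$ only in the cells of its hops. Let $\mathsf p(\xi|\omega)$ be its probability density, averaged over $\Gamma$, and set $\mathsf p=0$ outside $\mathcal G$.

The configuration $\omega_+=\omega+\xi$ has the sources of $P(x,y)$. Define

$$
\Phi(\omega_+)=\sum_\xi w(\omega_+-\xi)\,\mathsf p(\xi|\omega_+-\xi),
$$

summing over the worms whose kinks occur in $\omega_+$. Then $\int\Phi=Z\,\mathbb P(\mathcal G)$.

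Let $Z_+$ be the total weight with these sources, restricted to occupations at least $0.9\rho$ at the sources. Define $Z_-$ in the same way with the sources reversed. Restoring the source amplitudes gives $Z_\pm\le ZP(x,y)/(0.9\rho)^2$. By the Cauchy–Schwarz inequality,

$$
(0.45\,Z)^2\le Z_+\int\frac{\Phi^2}{w}.\tag{15}
$$

We will show that the last integral is at most $2Z_-$.

Expand $\Phi^2$ as a sum over two worms $\xi,\xi'$, with routes $\gamma,\gamma'$. Put $\omega=\omega_+-\xi$ and $\omega'=\omega_+-\xi'$. If both worms use the same edge and slot, idleness forces them to use the same four kinks. We call such a hop *shared*.

Define $\omega_-=\omega_+-\xi-\xi'$, with one convention. In the three cells of a shared hop, insert the hop in the reverse direction, at the same four times. This gives the required occupations at both ends of the slot. All occupations are nonnegative, because the anchors are full. Thus $\omega_-$ is a configuration counted in $Z_-$.

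We can recover $\omega_+$ from $(\omega_-,\xi,\xi')$. This change of variables only reassigns kink times, so its Jacobian is one. Therefore

$$
\int\frac{\Phi^2}w=\int w(\omega_-)J(\omega_-),\qquad
J=\int_{\xi,\xi'}\mathsf p(\xi|\omega)\,\mathsf p(\xi'|\omega')\,\frac{w(\omega)w(\omega')}{w(\omega_+)w(\omega_-)}.\tag{16}
$$

In $J$, routes and slots are summed and the times of unshared hops are integrated. The times of a shared hop are fixed by $\omega_-$.

The weight ratio depends only on encounters between the worms. If there are $k$ shared hops, then

$$
\frac{w(\omega)w(\omega')}{w(\omega_+)w(\omega_-)}\le e^{C(\ell/\rho)|\gamma\cap\gamma'|}\,(C\varepsilon^{-8})^k.\tag{17}
$$

To see this, consider first the diagonal energy. It is quadratic in the occupations, so outside shared hops only its term bilinear in $\xi$ and $\xi'$ survives. The $s^2$ part of this term vanishes, because distinct hops use disjoint cells. The rest has coefficients of order $1/\rho$ and contributes at most $C\ell/\rho$ per common block.

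The amplitudes of kinks outside shared hops also cancel exactly, except at anchors of common blocks. Each such block has at most $C\ell$ kinks, and each kink contributes $1+O(1/\rho)$. No other kink is affected at a midpoint, because the worms visit midpoints only in idle slots.

Finally, a shared hop changes the energy integral by $O(1)$, since $s$ is bounded in its cells and nearby occupations are at most $2\rho$. It also puts eight kink amplitudes in the denominator, each at least $\varepsilon/\sqrt2$. This proves Eq. (17).

Now fix $\omega_-$. The configurations $\omega$ and $\omega_-$ differ only along $\xi'$, by bounded changes of occupation and boundedly many kinks per block. If either has $\nu_Q<5$, all bonds in the box of $Q$ are regular in both. The cells counted in the third score condition can then change class only in slots of nearby hops. So the two scores differ by at most one, and they agree at distance greater than one from $\gamma'$. In particular,

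$$
B_3(\omega)\subset B_2(\omega_-)\subset B_1(\omega).\tag{18}
$$

The same statements hold for $\omega'$, with the worms exchanged.

We first sum over slots and times at fixed $\gamma,\gamma'$. An edge used by only one route has the same idle slots in $\omega_-$ as in the configuration on which that worm was built, by the coloring. Its probability factor therefore sums to at most one.

On a common edge, the numbers of idle slots differ by at most one, so unshared hops give at most $(1+C/\ell)^2$. A shared hop requires a slot with four kinks in $\omega_-$. The fourth score condition allows at most $4C_2M$ of these. Including the last factor of Eq. (17), the edge contributes at most

$$
(1+C/\ell)^2+\frac{CM}{\ell^2\varepsilon^8}\le1+\frac CM .
$$

The total at fixed routes is thus at most $e^{\theta|\gamma\cap\gamma'|}$, with $\theta=C(1/M+\ell/\rho)$. This is the small number used in Eq. (14).

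It remains to count the routes at fixed $\Gamma,\Gamma'$. Take $B=B_2(\omega_-)$. By Eq. (18), $\gamma$ is determined by $B_3(\omega)\cap B_\Gamma$. This set agrees with $B_3(\omega_-)\cap B_\Gamma$ except within distance one of $\gamma'$. Each block of $\gamma'$ lies in $\Gamma'$ or within distance one of $B_{\Gamma'}$. Hence all exceptional blocks belong to the components counted by $Y$.

The same holds with the routes exchanged, so there are at most $4^Y$ pairs $(\gamma,\gamma')$. Likewise, a common block outside $\Gamma\cap\Gamma'$ lies within distance one of a component counted by $Y$. This gives $|\gamma\cap\gamma'|\le|\Gamma\cap\Gamma'|+3^{d+1}Y$, and therefore $J\le\Psi(B_2(\omega_-))$.

If $J\ne0$, some contributing $\omega$ lies in $\mathcal G$. Equation (18) then gives $J\le\Psi(B_1(\omega))\le2$. Equations (15) and (16) now yield

$$
P(x,y)\ge\frac{0.45}{\sqrt2}\,(0.9\rho)^2>\frac{\rho^2}4 ,
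$$

which proves (iii).

Finally we treat the thermal loss of pair coherence (iv). Only the case $\beta\ge\tau_0$ remains. We use the clusters and runs introduced for (ii), now with pair sources.

In a source-free cluster with at most three kinks, the net change of occupation along every run is zero. Suppose instead that a run at $z$ has a nonzero change. It is bounded by quiet cells, where $s_z=0$ and $z$ is empty or full. Three kinks cannot turn an empty site into a full one, so $z$ is full at both ends and both species change. The run therefore contains a kink of each species.

Let $z'$ be the other end of the $a$ kink. It was sparse when the run at $z$ began. All kinks touching $z'$ during that run, or during its own run, belong to the cluster. Its own run thus covers the time circle or is empty at both ends. In either case a second $a$ kink is needed. The same holds for $b$, which gives four kinks and a contradiction.

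Call a cluster *transporting* if it contains a source or at least four kinks. Link two such clusters if their spatial projections intersect. Consider the union of the projections of all clusters linked, directly or indirectly, to the source at $x$. Kinks cause no net change of the number of $a$ bosons in this set, so it must also contain $y$.

There is therefore a chain of distinct linked clusters $\mathcal K_0,\dots,\mathcal K_k$ from one source to the other, with $\sum_i|\mathcal K_i|\ge|x-y|$. By Eq. (9), its weight is at most

$$
q^{\sum_i|\mathcal K_i|-4}\,(C\zeta)^{4\max(k-1,0)} .
$$

For small $q$, the sum of $|\mathcal K|(eq)^{|\mathcal K|}$ over connected sets containing a given cell is at most one. Each intermediate cluster meets the projection of its predecessor in one of at most $\beta$ slots. Summing over chains gives

$$
\mathbb E[1]\le Ce^{-|x-y|}\sum_{j\ge0}(C\beta\zeta^4)^j .
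$$

Here $\beta\zeta^4\le C(\beta\varepsilon^4+\varepsilon^4\ln^2\rho)$, which is small under the hypothesis of (iv). Equation (12) completes the proof. ∎

## Summary

We have proved that the two-species Bose–Hubbard model (1) has a pair-supersolid phase, with bounds uniform in the volume. The phase exists at $T=0$ for all $d\ge2$, and at positive temperature for $d\ge3$. Pair correlations decay exponentially above a temperature of order $t^4/(UV^2)$, and for $d\ge3$ the pair condensate persists up to a temperature of the same order. Checkerboard order persists at least up to order $U^2/[V\ln(U/V)]$, with no single-particle condensation anywhere in this range. Heating thus removes the pair coherence first and leaves a normal solid.

The constants are not explicit, so the theorem does not certify the simulated point $V=0.025U$. Pair order has been characterized by correlation functions rather than winding numbers. The two-dimensional Kosterlitz–Thouless phase, and the orders and universality classes of the transitions found in Ref. [3], are not proved here.

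## References

[1] A. Kuklov, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett. **92**, 050402 (2004).

[2] C. Trefzger, C. Menotti, and M. Lewenstein, Phys. Rev. Lett. **103**, 035304 (2009).

[3] C.-M. Chung, S. Fang, and P. Chen, arXiv:1203.5629.

[4] A. Safavi-Naini, Ş. G. Söyler, G. Pupillo, H. R. Sadeghpour, and B. Capogrosso-Sansone, arXiv:1208.5807.

[5] *Pair supersolid of the extended Bose-Hubbard model with atom-pair hopping on the triangular lattice*, arXiv:1208.6506; *Formation of paired phases of bosons and their excitations in a square lattice*, arXiv:2305.15307.

[6] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[7] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

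[8] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[9] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[10] N. V. Prokof'ev, B. V. Svistunov, and I. S. Tupitsyn, JETP **87**, 310 (1998).

[11] H. Kesten, in Lecture Notes in Mathematics **1180** (Springer, 1986), p. 125; Á. Timár, arXiv:0711.1713, Theorem 4.

[12] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

[13] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).
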